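\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Main Theorem}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1]{\noindent Proof of #1: }{\hfill$\Box$\par\medskip}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\M}{{\bf M}}
\newcommand{\T}{{\bf T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
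\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Linear Systems, Period Sections\\ and the Harvey-Moore Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminary}

Harvey and Moore [HM] predicted that the rational curves in the fibers of certain $K3$ fibered Calabi-Yau threefolds are counted by modular forms. Liu [Liu1] formulated the prediction for virtual numbers of nodal curves, in which a curve is a divisor in a fiber and not a stable map. This paper gives a short proof of his main theorem.

The proof rests on three observations.

\medskip
\noindent (a). The virtual class of the space of fiberwise divisors is a sum of linear systems, one for each zero of a period section. So every count is a combination of counts on a single $K3$ surface.

\medskip
\noindent (b). The number of these zeros is an Euler number determined by the monodromy. So the singular fibers can be Morsified in the $C^\infty$ category, where nothing is obstructed, and deformation invariance follows.

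\medskip
\noindent (c). If the Euler numbers are computed with a Gaussian Thom form, their generating function is the integral of a theta series. So it is modular by Poisson summation.

\medskip
Let $X$ be a smooth projective threefold. A morphism $\pi:X\to\PP^1$ whose general fiber is a $K3$ surface is \emph{tamed} if its singular fibers are reduced and irreducible, with isolated singularities and with monodromy of finite order. Write $F$ for the fiber class and $\Delta(q)=q\prod_{i\geq1}(1-q^i)^{24}$.

\begin{main}\label{main}
Let $X$ be simply connected with a tamed $K3$ fibration over $\PP^1$, and let $\M=H^{1,1}(X,\Z)/\Z F$, with the intersection form of the fibers. For a fiberwise effective $C\in\M$ put $\delta=C^2/2+1$.

\medskip
\noindent (i). The virtual number $n_g(C)$ of curves in the class $C$ with $\delta-g$ nodes is well defined. It is independent of the auxiliary choices and invariant under complex deformations of the tamed fibration.

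\medskip
\noindent (ii). If $\M$ is unimodular, then for every $g$ the number $n_g(C)=n_{g,\delta}$ depends on $C$ only through $C^2$.

\medskip
\noindent (iii). In that case
$$\sum_{\delta\geq0}n_{g,\delta}\,q^\delta=\frac{q}{\Delta(q)}\,\Theta_X(q)\,Q_g(q).$$
Here $Q_g$ is a power series independent of $X$, $Q_0=1$, and $\Theta_X$ is a holomorphic $SL_2(\Z)$ modular form of weight $11-\frac12\operatorname{rank}\M$.
\end{main}

\begin{cor}\label{cor}
Suppose that $\M$ is unimodular, that $X$ is Calabi-Yau, and that the fibration deforms to one whose fibers have only rational double points. Then the genus zero series is $-2E_4E_6\,q/\Delta$ if $\M$ has rank $2$, and $-2E_6\,q/\Delta$ if $\M$ has rank $10$.
\end{cor}

Part (i) includes the construction of the numbers. The next two remarks say which numbers are meant.

\begin{rem}\rm
If the fibers have only rational double points, $n_g(C)$ is defined as in [Liu1]. One passes to a smooth family over a branched cover, integrates a class which detects nodes over the space of divisors, and divides by the degree of the cover. We write down such a class with Hilbert schemes of points. Liu's class is built from iterated blowups. The proof uses only two properties shared by both, so it proves the theorem for each (section \ref{sec:integrand}). The two give the same numbers for $g=0$. We do not compare them for $g>0$.
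\end{rem}

\begin{rem}\rm
For worse singular fibers Liu first perturbs the fibration, and he constructs the perturbation in two examples [Liu1, \S2.1]. This step cannot be omitted (remark \ref{rem:fermat}). We use a $C^\infty$ perturbation, which always exists, and count the zeros of its period sections. The resulting topological definition covers every tamed fibration. It agrees with the algebraic count on any deformation whose fibers have only rational double points.
\end{rem}

\subsection{The Layout of the Paper}

Section \ref{sec:top} sets up the Morsifications. Section \ref{sec:string} defines $\Theta_X$ and carries out (b). Section \ref{sec:nodal} carries out (a) and derives the factor $q/\Delta$. Section \ref{sec:count} carries out (c) and concludes.

Beyond textbook material we use Brieskorn's simultaneous resolution, the universality of tautological integrals [EGL], and three classical theorems of Mukai, Batyrev and G\"ottsche. The results of [KST] and [Liu2], [Liu3] serve only to identify our genus zero numbers with Liu's. Each result is stated where it is used.

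\subsection{A Short Survey of Earlier Work}

The argument of [Liu1] uses a residual intersection theory of exceptional curves, Taubes' ``SW=Gr'', and the theorem of Kudla and Millson [KM].

The route that is now standard goes through Gromov-Witten theory; see [De] for a survey. Maulik and Pandharipande [MP] express the fiberwise invariants by Noether-Lefschetz numbers and reduced invariants of $K3$ surfaces. The former are modular by [Bo], [KM]. The latter are needed for imprimitive classes, and were found by mirror symmetry in genus zero [KMPS] and by stable pairs in all genera [PT2]; see also [OP]. Gholampour and Sheshmani [GS] prove an analogous product formula for two dimensional sheaves. They quote modularity and treat nodal fibers by a degeneration formula.

We need no gauge theory, Gromov-Witten theory, multiple cover formula or degeneration formula, and we prove the modularity directly. We do not reprove the deeper results of [KMPS] and [PT2] on stable maps, which are not part of Liu's theorem.

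Most of our tools are borrowed. The product formula has the shape found in [Liu1] and [MP]. The description of the virtual class by linear equations, and the resulting insensitivity to divisibility, follow [Liu1, \S3.1] and Kool-Thomas [KT]. The nodal class is that of Kool-Shende-Thomas [KST], in the family form of Laarakker [La]. Section \ref{sec:yz} is the argument of Yau-Zaslow and Beauville [Be], in the form given to it by [KY] and [PT1]. The theta form of section \ref{sec:theta} is that of [KM]. Its relation to the Gaussian Thom form of Mathai-Quillen [MQ] is due to Garc\'{\i}a [Ga] and Branchereau [Bra]. Greer [Gr] also exploits the topological nature of [KM], and positive subbundles for smooth Lefschetz fibrations appear in [KLMM]. Our contribution is to combine these ideas so that the heavy theories drop out, and to reach all tamed fibrations by Morsification.

\section{The Topology of Tamed Fibrations and Their Morsifications}\label{sec:top}

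A line bundle on $X$ with zero class on one smooth fiber is trivial on all smooth fibers. It is then given by a vertical divisor, whose class is a multiple of $F$ because the fibers are integral. So $\M$ embeds in the $K3$ lattice, which is even and unimodular of signature $(3,19)$. Let $\rho$ be the rank of $\M$ and let $A\in\M$ come from an ample class. By the Hodge index theorem $\M$ has signature $(1,\rho-1)$. Thus
$$\T=\M^\perp$$
is even of signature $(2,20-\rho)$, and it is unimodular if $\M$ is.

A curve in a smooth fiber is \emph{in the class} $C$ if it has the same intersection numbers with $\M$ as $C$. This means that its class is $C+y$ with $y\in\T$. If $y^2=-2k$, its arithmetic genus is $h=\delta-k$.

\medskip
The set $\Sigma$ of critical points of $\pi$ is finite. Choose a coordinate on $\PP^1$ for which $\infty$ is a regular value. A \emph{perturbation} is a $C^\infty$ function $\varphi:X\to\C$ which vanishes near $\pi^{-1}(\infty)$ and is holomorphic near $\Sigma$.

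Let $\cV$ be a finite dimensional complex space of perturbations whose differentials span the cotangent space at each point of $\Sigma$. Local coordinates multiplied by cutoff functions give such a space. Let $\cN$ be a disjoint union of coordinate balls around $\Sigma$ on which $\cV$ is holomorphic and spans. Let $\cV_0\subset\cV$ be a ball around $0$, so small that the critical points of all the maps $\pi+\varphi:X\to\PP^1$, $\varphi\in\cV_0$, lie in one compact subset of $\cN$. We call $\pi+\varphi$ a \emph{Morsification} if its critical points are nondegenerate.

\begin{lemm}\label{lem:morse}
The Morsifications form a connected dense open subset of $\cV_0$.
\end{lemm}

\begin{pf}{lemma \ref{lem:morse}}
By the spanning condition, $\{(x,\varphi)\in\cN\times\cV_0: d(\pi+\varphi)(x)=0\}$ is a complex manifold. Its projection to $\cV_0$ is proper, and $(x,\varphi)$ is critical for the projection exactly when $x$ is degenerate. The critical values form an analytic subset by Remmert's theorem, of measure zero by Sard's theorem. The complement of such a subset is connected, dense and open.
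\end{pf}

Call $f=\pi+\varphi$ \emph{simple} if the singular points of its fibers are rational double points. Morsifications are simple. Over the regular values of $f$ the groups $H^2(f^{-1}(t),\Z)$ form a local system. It contains the constant system $\M$, and we write $\T$ for the complement.

\begin{lemm}\label{lem:flat}
Let $f$ be simple and let $\DD$ be a small disc around a critical value. There are two classes in $H^2(f^{-1}(\DD),\R)$ whose restrictions to the regular fibers span a positive definite plane in $\T_\R$. The monodromy around $\partial\DD$ has finite order.
\end{lemm}

\begin{pf}{lemma \ref{lem:flat}}
Up to homotopy, $f^{-1}(\DD)$ is a regular fiber with $3$-cells attached along the vanishing cycles. For rational double points these span a negative definite lattice $R$ [AGV]. The image of $H^2(f^{-1}(\DD),\R)$ in the fiber is therefore $R^\perp$. It has three positive directions and contains $\M$, so it contains a positive plane orthogonal to $\M$. The monodromy fixes $R^\perp$ and preserves the definite lattice $R$, so it has finite order.
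\end{pf}

The positive planes in a space of signature $(2,n)$ form a contractible set, so an orientation of one of them orients them all. Over $\infty$ we orient them by the plane $(H^{2,0}\oplus H^{0,2})_\R\cong H^{0,2}$. Each local monodromy fixes a positive plane pointwise, so this orientation is monodromy invariant.

\section{The Cosmic String and Its Euler Numbers}\label{sec:string}

\subsection{The Period Sections}\label{sec:period}

Let $B$ be a closed oriented surface. Let $\T$ be any local system on $B$ of even lattices of signature $(2,n)$, with the positive planes oriented. Choose a smooth subbundle $P\subset\T_\R$ of positive planes. It is a $C^\infty$ substitute for the period map, or ``cosmic string''. By contractibility it exists, may be prescribed on disjoint closed discs, and is unique up to homotopy. Write $y=y_++y_-$ according to $\T_\R=P\oplus P^\perp$.

For $k\in\Z$ let $B_k\to B$ be the covering space of pairs $(b,y)$ with $y\in\T_b$ and $y^2=-2k$. The \emph{period section} of $P$ over $B_k$ is
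$$s(b,y)=y_+.$$
Since $-y_-^2=y_+^2+2k$, the function $|s|$ is proper on $B_k$. So the zero set of $s$ is compact, and $s$ has an Euler number $\theta_k\in\Z$, the signed number of zeros after a compactly supported perturbation. The zero set stays compact during a homotopy of $P$. Hence \emph{$\theta_k$ does not depend on $P$}. For $k<0$ there are no zeros and $\theta_k=0$. For $k=0$ the zeros are the sheet $y=0$, so $\theta_0$ is the Euler number of $P$.

We need an integral formula for $\theta_k$. In a local oriented orthonormal frame $e_1,e_2$ of $P$, the flat derivative has the form
$$de_1=\alpha e_2+a_1,\qquad de_2=-\alpha e_1+a_2,$$
where $a_1,a_2$ are $1$-forms with values in $P^\perp$. From $\alpha=(de_1,e_2)$ we get $d\alpha=-(a_1\wedge a_2)$, where the brackets mean that the values are paired. On the total space of $P$, with fiber coordinates $x_1,x_2$ and $r^2=x_1^2+x_2^2$, put
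$$\eta_1=dx_1-\alpha x_2,\qquad \eta_2=dx_2+\alpha x_1,\qquad
\psi=\frac{x_1\eta_2-x_2\eta_1}{2\pi r^2}=\frac{d\arg(x_1+ix_2)+\alpha}{2\pi}.$$
The angular form $\psi$ is independent of the frame. For a smooth function $\beta$ with $\beta(0)=1$, the closed form
$$U_\beta=-d\bigl(\beta(r^2)\psi\bigr)=\frac1{2\pi}\Bigl(\beta(r^2)(a_1\wedge a_2)-2\beta'(r^2)\,\eta_1\wedge\eta_2\Bigr)$$
extends smoothly over the zero section. Along the period section $x_j=(y,e_j)$ with $y$ flat, so $s^*\eta_j=(y,a_j)$. If $\beta$ has compact support, then $U_\beta$ has fiber integral $1$ and is a Thom form. Therefore $\theta_k=\int_{B_k}s^*U_\beta$, that is,
\begin{equation}\label{eq:thom}
\theta_k=\frac1{2\pi}\int_B\ \sum_{y^2=-2k}\Bigl(\beta(y_+^2)(a_1\wedge a_2)-2\beta'(y_+^2)\,(y,a_1)\wedge(y,a_2)\Bigr).
\end{equation}
The integrand vanishes wherever $P$ is spanned by flat sections, because $a_1=a_2=0$ there.

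\subsection{The Deformation Invariance}

Let $f$ be simple. Choose a connected branched cover $B\to\PP^1$, of degree $d$, on which the local monodromies become trivial. Then $\T$ extends over $B$, and we put
$$\Theta(f)=\frac1d\sum_{k\geq0}\theta_kq^k.$$

\begin{lemm}\label{lem:const}
The series $\Theta(f)$ is independent of $B$. If $f'$ is simple and sufficiently $C^1$-close to $f$, then $\Theta(f')=\Theta(f)$. Here $f'$ may belong to a nearby complex structure with the same $\M$.
\end{lemm}

\begin{pf}{lemma \ref{lem:const}}
Choose $P$ over the regular values of $f$ so that over each disc $\DD$ it is spanned by the two classes of lemma \ref{lem:flat}. Its pullback extends over $B$. Take smaller concentric open discs $\DD'$. By (\ref{eq:thom}), $\theta_k/d$ is an integral over $\PP^1\setminus\bigcup\DD'$ of a form determined by $(\T,P)$. This does not involve $B$.

If $f'$ is close to $f$, join them by a short homotopy $f_t$. All critical values of $f_t$ lie in the discs $\DD'$, and $f_t^{-1}(\overline{\DD'})$ lies in the interior of $f^{-1}(\DD)$. Ehresmann's theorem identifies the local systems of $f$ and $f'$ outside the $\DD'$. This is compatible with restriction from $X$ and, near $\partial\DD'$, from $f^{-1}(\DD)$. So for $f'$ we can use the same $P$ outside the $\DD'$, and the span of the same two classes inside. The integrals for $f$ and $f'$ are then identical.
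\end{pf}

\begin{prop}\label{prop:inv}
All Morsifications $f$ of a tamed fibration give the same series $\Theta_X=\Theta(f)$. It is invariant under complex deformations of the fibration, and it equals $\Theta(\pi)$ if $\pi$ is simple.
\end{prop}

\begin{pf}{proposition \ref{prop:inv}}
By lemmas \ref{lem:morse} and \ref{lem:const}, $\Theta$ is constant on the Morsifications in $\cV_0$. These come arbitrarily close to $\pi$. So the constant does not depend on $\cV_0$, and it is $\Theta(\pi)$ if $\pi$ is simple. Two spaces $\cV$ and $\cV'$ both give the same value as $\cV+\cV'$.

Consider a deformation $\pi_t:X_t\to\PP^1$, with the $X_t$ identified as smooth manifolds. Suppose first that $h^{2,0}(X)=0$, so that $\M=H^2(X,\Z)/\Z F$ is constant. Use for $\cV$ cutoffs of local coordinates that vary with $t$. One $\cN$ and one $\cV_0$ serve for all small $t$. A Morsification at $t=0$ remains one for small $t$, so lemma \ref{lem:const} shows that $\Theta_{X_t}$ is locally constant. This also covers the choice of coordinate on $\PP^1$, since the coordinates for which $\infty$ is regular form a connected set.

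Suppose finally that $X$ has a holomorphic $2$-form $\omega\neq0$. A $K3$ surface has no holomorphic $1$-forms, so $\omega$ is nonzero on the general fiber. The classes $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ then span a flat $P$ for every $f$, and $\Theta_X=0$ by (\ref{eq:thom}). The same holds for the deformations of $X$, because $h^{2,0}$ is constant.
\end{pf}

\section{The Virtual Numbers of Nodal Curves in a $K3$ Fiber Bundle}\label{sec:nodal}

In this section $\pi$ itself is simple. By Brieskorn's theorem [Bri], a one parameter smoothing of a rational double point has a simultaneous resolution after a ramified base change. So there are a connected cover $B\to\PP^1$ of some degree $d$ and a small resolution $Y$ of $X\times_{\PP^1}B$ such that $p:Y\to B$ is a smooth family of projective $K3$ surfaces. We treat $Y$ as a complex manifold, since it need not be projective. The class $A$ is nef on every fiber, and $A\cdot C>0$.

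We take $P=(H^{2,0}\oplus H^{0,2})_\R$ and identify it with the holomorphic line bundle $K=R^2p_*\cO_Y$. The period section becomes the holomorphic section $s(b,y)=y^{0,2}$.

\subsection{The Virtual Class as a Sum of Linear Systems}

Let $H_k$ be the relative Hilbert (Douady) space of effective divisors in the fibers of $p$ with class $C+y$, where $y\in\T$ and $y^2=-2k$. It is projective, as the proof below shows. Let $\cD\subset\cS=Y\times_BH_k$ be the universal divisor. The virtual tangent bundle
$$\cT^\vir=\cT_B+Rp_*\cO_\cD(\cD)\in K^0(H_k)$$
has rank $h=\delta-k$. The virtual class is
$$[H_k]^\vir=\bigl\{c(\cT^\vir)^{-1}\cap c_F(H_k)\bigr\}_h\in A_h(H_k),$$
where $c_F$ is Fulton's canonical class [F, Example 4.2.6]. This is Siebert's formula [Si] for the usual obstruction theory of divisors [DKO], and it involves no choices.

We use one property of it. Suppose a component of $H_k$ is the zero scheme of a section of a bundle $E$ on a smooth variety $G$, and that $\cT_G-E$ restricts to $\cT^\vir$. Then its virtual class is the localized top Chern class of $E$ [F, Proposition 6.1(a) and \S14.1].

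\begin{prop}\label{prop:linear}
For $h\geq0$, the class $[H_k]^\vir$ is an integral combination of $h$-dimensional linear systems in fibers of $p$. The sum of the coefficients is $\theta_k$.
\end{prop}

\begin{pf}{proposition \ref{prop:linear}}
By the exponential sequence, the zero scheme of $s$ on $B_k$ is the part of the relative Picard space with the classes $C+y$. It is compact. So it has finitely many connected components $Z$, of two kinds.

\smallskip
\noindent (1). $Z$ is a compact component of $B_k$. It contributes $m=\deg K|_Z$ to $\theta_k$.

\noindent (2). $Z\cong\operatorname{Spec}\C[t]/(t^m)$. It contributes $m$.

\smallskip
In both cases $H^2(Z,\cO^*)=0$, so there is a universal line bundle $\cL$ on $Y\times_BZ$. On each fiber $H^2(\cL_z)=H^0(\cL_z^{-1})^*=0$, because $A$ is nef and $A\cdot\cL_z>0$. Hence $Rp_*\cL$ is represented, compatibly with base change, by a map $V_0\to V_1$ of vector bundles on $Z$. By Riemann-Roch their ranks differ by $h+1$. The part $H_Z$ of $H_k$ over $Z$ is the zero scheme of $\cO(-1)\to V_1$ on the bundle of lines $\PP(V_0)$, and $\cO(\cD)=\cL(1)$.

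In case (1) let $W=Z$. In case (2) let $W$ be the affine $t$-line, extend the matrix $V_0\to V_1$ to $W$ in any way, and replace $(K,s)$ by $(\cO,t^m)$. In both cases $H_Z$ is the zero scheme of a section of $K\oplus V_1(1)$ on the smooth variety $\PP(V_0)\to W$. On $H_Z$ we have
$$\cT_{\PP(V_0)}-K-V_1(1)=\cT_B+(V_0-V_1)(1)-(\cO+K)=\cT^\vir.$$
So $[H_Z]^\vir$ is the localized top Chern class, which we compute in two steps.

The summand $K$ gives the inverse image of a zero cycle of degree $m$ on $Z$. Over a point $z$ of this cycle the remaining equations are linear. They cut out $|\cL_z|$, with excess bundle $H^1(\cL_z)\otimes\cO(1)$. The result is the class of a linear subspace of dimension $h^0(\cL_z)-1-h^1(\cL_z)=h$.
\end{pf}

\subsection{The Nodal Integrands and Their Universality}\label{sec:integrand}

Recall that the $l$-th \emph{node polynomial} is the polynomial in $L^2$, $L\cdot K_S$, $K_S^2$, $c_2(S)$ which counts the $l$-nodal curves in a general $\PP^l\subset|L|$ whenever $L$ is sufficiently ample on a surface $S$.

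\begin{defin}\label{def:integrand}
A nodal integrand assigns to every $g\geq0$ and every space $H_k$ with $h\geq0$ a class $\nu_g\in H^*(H_k,\Q)$, with the following properties.

\smallskip
\noindent (U). The integral of $\nu_g$ over an $h$-dimensional linear system in a fiber is a number $N_{g,h}$ which depends only on $g$ and $h$.

\smallskip
\noindent (N). $N_{0,h}$ is the value of the $h$-th node polynomial at $(2h-2,0,0,24)$.
\end{defin}

Here is an explicit one. Let $\cS^{[n]}\to H_k$ be the relative Hilbert scheme of $n$ points and let $\cO(\cD)^{[n]}$ be its tautological bundle of rank $n$. Define classes $\epsilon_n,\kappa_l\in H^*(H_k,\Q)$ by
$$\epsilon_n=\int_{\cS^{[n]}/H_k}c_n\bigl(\cO(\cD)^{[n]}\bigr)\,c\bigl(\cT_{\cS^{[n]}/H_k}-\cO(\cD)^{[n]}\bigr),\qquad
\sum_{n\geq0}\epsilon_nu^n=\sum_{l\geq0}\kappa_l\,u^l(1-u)^{2(h-l)-2}.$$
With $\kappa_l=0$ for $l<0$, put
\begin{equation}\label{eq:nu}
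\nu_g=(-1)^g\,c(\cT^\vir)\,\kappa_{h-g}.
\end{equation}

\begin{lemm}\label{lem:univ}
Formula (\ref{eq:nu}) defines a nodal integrand.
\end{lemm}

\begin{pf}{lemma \ref{lem:univ}}
Let $\PP^h\subset|L|$ be a linear system on a fiber $S$. On it $\cT^\vir=(h+1)\cO(1)-\cO=\cT_{\PP^h}$. The integral of $c(\cT^\vir)\epsilon_n$ is therefore
\begin{equation}\label{eq:chi}
\chi_n=\int_{S^{[n]}\times\PP^h}c_n\bigl(L^{[n]}(1)\bigr)\,c\bigl(\cT_{S^{[n]}\times\PP^h}-L^{[n]}(1)\bigr).
\end{equation}
By [EGL], the integral over $S^{[n]}$ of a fixed polynomial in the Chern classes of $\cT_{S^{[n]}}$ and $L^{[n]}$ is a universal polynomial in $L^2$, $L\cdot K_S$, $K_S^2$, $c_2(S)$. This holds for every line bundle on every smooth projective surface. Here the four numbers are $(2h-2,0,0,24)$, which proves (U).

By [KST, \S\S3--4], the $l$-th node polynomial is the universal polynomial $\int_{\PP^l}c(\cT_{\PP^l})\kappa_l$, formed with the arithmetic genus of $L$ in place of $h$. Taking $l=h$ gives (N).
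\end{pf}

Fix a nodal integrand.

\begin{defin}\label{def:simple}
If $\pi$ is simple, the virtual number of curves in the class $C$ with $\delta-g$ nodes is
$$n_g(C)=\frac1d\sum_{k=0}^{\delta}\int_{[H_k]^\vir}\nu_g.$$
\end{defin}

No other $k$ can contribute: $H_k$ is empty for $k<0$ and has negative virtual dimension for $k>\delta$. Proposition \ref{prop:linear} and (U) give at once
\begin{equation}\label{eq:product}
n_g(C)=\sum_{k=0}^\delta\frac{\theta_k}{d}\,N_{g,\delta-k}.
\end{equation}

\begin{rem}\rm
Liu's definition [Liu1, \S\S4.1, 4.3] is also of this form. Let $Y_l\to B$ parametrize $l=h-g$ successive point blowups of a fiber, with exceptional divisors $\mathcal E_i$. His modified invariant of a class $\gamma$, divided by $l!$, is by definition a fixed combination of invariants of classes $\gamma-\sum m_i\mathcal E_i$, $m_i\geq0$. The insertions are polynomials in $\gamma$, the exceptional divisors and the relative Chern classes.

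The curves in such a class are cut out in $H_k\times_BY_l$ by a section of the vector bundle with fiber $H^0(\cO_{\sum m_i\mathcal E_i}(D))$. So each term is the integral over $[H_k]^\vir$ of a fiber integral, namely that of the insertion times the Euler class of this bundle. Over a linear system, pushing down one blowup at a time leaves a polynomial in $\gamma^2$ and $c_2(S)$. This is (U). Property (N) says that his formula for $g=0$ counts nodal curves in sufficiently ample systems, which is the theorem of [Liu2], [Liu3].

For $\gamma=C+y$ not monodromy invariant, Liu weights the same polynomial by the zeros of the period section [Liu1, \S5.1], as in (\ref{eq:product}). We keep every $y$, whether or not its monodromy orbit is finite, as his application of [KM] also requires.
\end{rem}

\subsection{The Yau-Zaslow Factor}\label{sec:yz}

\begin{prop}\label{prop:yz}
$\sum_{h\geq0}N_{0,h}\,q^h=q/\Delta(q)$.
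\end{prop}

\begin{pf}{proposition \ref{prop:yz}}
By (N) we may use the integrand (\ref{eq:nu}). Put $z=(1-u)^2/u$. By the definition of $\kappa_l$, the number $N_{0,h}$ is the coefficient of $z^{-1}$ when $\sum_n\chi_nu^{n+1-h}$ is written as a Laurent series in $z^{-1}$. Formula (\ref{eq:chi}) gives $N_{0,0}=\chi_0=1$ for $h=0$, and $N_{0,1}=\chi_1=24$ for $h=1$.

For $h\geq2$ we may evaluate (\ref{eq:chi}) on a $K3$ surface $S$ with $\operatorname{Pic}S=\Z L$, where $L$ is ample and $L^2=2h-2$. Then $H^1(L)=0$, $|L|=\PP^h$, and every curve in $|L|$ is integral.

\medskip
\noindent Step 1: $\chi_n$ is the topological Euler number of $\{(\xi,D):\xi\subset D\}\subset S^{[n]}\times|L|$.

This locus is the zero set of the tautological section of $L^{[n]}(1)$, so it suffices to prove that the section is transverse. Let $I$ be the ideal of $\xi$ and let $\sigma:L^{-1}\to I$ be the equation of $D$. The derivative along $|L|$ has cokernel $H^1(I\otimes L)$. The derivative along $S^{[n]}$, whose tangent space is $\Hom(I,\cO_\xi)=\Ext^1(I,I)$, induces the first map of the exact sequence
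$$\Ext^1(I,I)\xrightarrow{\ \sigma^*\ }H^1(I\otimes L)\longrightarrow\Ext^2(\cG,I)\longrightarrow\Ext^2(I,I).$$
Here $\cG=\operatorname{coker}\sigma$ is the ideal of $\xi$ in $D$. The last map is Serre dual to $\Hom(I,I)\to\Hom(I,\cG)$. Any map $I\to\cG$ kills $\sigma$ away from $\xi$, hence everywhere, as $\cG$ is torsion free on $D$. So $\Hom(I,\cG)=\Hom(\cG,\cG)=\C$, since $D$ is integral. The last map is therefore injective, and $\sigma^*$ is onto.

\medskip
\noindent Step 2: Let $J_m$ be the moduli space of rank one torsion free sheaves with holomorphic Euler characteristic $m$ on the curves of $|L|$. We claim that $N_{0,h}=e(J_1)$.

Sending $(\xi,D)$ to the dual of $\cG$ on $D$ maps the locus of step 1 to $J_{n+1-h}$. As $D$ is Gorenstein, the fiber over a sheaf is the projective space of its sections. So $\chi_{h-1+m}$ is the Euler number of $J_m$ weighted by the function $h^0$, where $\chi_n=0$ for $n<0$. Serre duality identifies $J_m$ with $J_{-m}$ and exchanges $h^0$ with $h^1$. Also $e(J_m)=e(J_1)$, because the fibers over $|L|$ are isomorphic. Hence
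$$\chi_{h-1+m}-\chi_{h-1-m}=m\,e(J_1).$$
Since $z^{-1}=\sum_{m>0}mu^m$, the difference $\sum_n\chi_nu^{n+1-h}-e(J_1)z^{-1}$ is a Laurent polynomial invariant under $u\mapsto1/u$. It is thus a polynomial in $z$, and the claim follows.

\medskip
\noindent Step 3: The space $J_1$ is a smooth projective holomorphic symplectic variety [Mu]. It is birational to $S^{[h]}$: $h$ general points lie on a unique curve of $|L|$, and a general line bundle of degree $h$ on such a curve has a unique effective divisor. Birational smooth projective varieties with trivial canonical bundle have equal Betti numbers [Ba]. So $N_{0,h}=e(S^{[h]})$, and G\"ottsche's formula $\sum_he(S^{[h]})q^h=\prod_{i\geq1}(1-q^i)^{-e(S)}$ [Go] finishes the proof.
\end{pf}

\section{The Counting of Nodal Curves on a Tamed Fibration}\label{sec:count}

Formula (\ref{eq:product}) says that each signed zero of a period section contributes the nodal curves of one linear system. For an arbitrary tamed fibration we take the zeros from a Morsification.

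\begin{defin}\label{def:tamed}
For a tamed fibration, $n_g(C)$ is the right side of (\ref{eq:product}), with $\theta_k/d$ computed from a Morsification.
\end{defin}

By proposition \ref{prop:inv} this agrees with definition \ref{def:simple} when $\pi$ is simple. If $\pi$ deforms to a simple fibration, it is the only value compatible with deformation invariance.

\subsection{The Theta Function of $\T$}\label{sec:theta}

\begin{theo}\label{theo:mod}
In the setting of section \ref{sec:period}, suppose that the lattices $\T_b$ are unimodular. Then $\theta(\tau)=\sum_{k\geq0}\theta_kq^k$, $q=e^{2\pi i\tau}$, is a holomorphic $SL_2(\Z)$ modular form of weight $n/2+1$.
\end{theo}

\begin{pf}{theorem \ref{theo:mod}}
Fix $\tau$ and put $v=\operatorname{Im}\tau>0$.

\medskip
\noindent Step 1: Formula (\ref{eq:thom}) remains true for the Gaussian $\beta_v(t)=e^{-2\pi vt}$.

For compactly supported $\beta$ we have $U_\beta-U_{\beta_v}=d\zeta$ with $\zeta=(\beta_v-\beta)(r^2)\,\psi$. The form $\zeta$ is smooth, because $r^2\psi$ is smooth and $\beta_v-\beta$ vanishes at $0$. On $B_k$ we have $-y_-^2=y_+^2+2k$, so $s^*\zeta$ and its derivatives decay like a Gaussian in $y$. The sum of $s^*\zeta$ over the sheets is thus a smooth $1$-form on the closed surface $B$, and Stokes' theorem proves the assertion.

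Now multiply by $q^k$ and sum over all $k\in\Z$. For $y^2=-2k$,
$$q^k\beta_v(y_+^2)=G_\tau(y),\qquad\text{where}\quad G_\tau(y)=\exp\bigl(-\pi i\tau\,y_-^2-\pi i\bar\tau\,y_+^2\bigr).$$
This function has Gaussian decay on all of $\T_\R$, uniformly over $B$. So
\begin{equation}\label{eq:theta}
\theta(\tau)=\frac1{2\pi}\int_B\ \sum_{y\in\T}\Bigl((a_1\wedge a_2)+4\pi v\,(y,a_1)\wedge(y,a_2)\Bigr)G_\tau(y),
\end{equation}
with absolute convergence. In particular $\sum\theta_kq^k$ converges for $|q|<1$. It remains to check the transformation under $\tau\mapsto\tau'=-1/\tau$.

\medskip
\noindent Step 2: Fix a point of $B$. Evaluated on a pair of tangent vectors, the summand of (\ref{eq:theta}) is a difference of two functions of the form
$$\Phi_\tau(y)=\bigl((a,b)+4\pi v\,(y,a)(y,b)\bigr)G_\tau(y),\qquad a,b\in P^\perp.$$
Take Fourier transforms with kernel $e^{2\pi i(x,y)}$ and Lebesgue measure in orthonormal coordinates. The one variable Gaussian integral gives
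$$\widehat{G_\tau}=(\tau/i)^{-n/2}(i\bar\tau)^{-1}G_{\tau'}=\tau^{-n/2}\,\bar\tau^{-1}G_{\tau'},$$
because $n\equiv2\pmod 8$ for an even unimodular lattice of signature $(2,n)$. Multiplication by $(y,a)(y,b)$ turns into $(2\pi i)^{-2}\partial_a\partial_b$, and
$$(2\pi i)^{-2}\partial_a\partial_bG_{\tau'}(x)=\Bigl(\frac{(x,a)(x,b)}{\tau^2}+\frac{(a,b)}{2\pi i\tau}\Bigr)G_{\tau'}(x).$$
We have $1+2v/(i\tau)=\bar\tau/\tau$ and $v/\tau^2=(\bar\tau/\tau)\operatorname{Im}\tau'$. Therefore
$$\widehat{\Phi_\tau}=\tau^{-n/2-1}\,\Phi_{\tau'}.$$
The lattice is self-dual, so Poisson summation gives $\sum_y\Phi_{\tau'}(y)=\tau^{n/2+1}\sum_y\Phi_\tau(y)$. Integrating over $B$, we obtain $\theta(-1/\tau)=\tau^{n/2+1}\theta(\tau)$.
\end{pf}

\subsection{The Proof of the Main Theorem and the Harvey-Moore Examples}

\begin{pf}{main theorem \ref{main}}
By (\ref{eq:product}) and definition \ref{def:tamed}, $n_g(C)$ is the coefficient of $q^\delta$ in
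$$\Theta_X(q)\cdot\sum_{h\geq0}N_{g,h}\,q^h.$$
The second factor does not depend on $X$. By lemma \ref{lem:const} and proposition \ref{prop:inv}, the first is independent of the cover, the resolution and the Morsification, and is deformation invariant. This proves (i).

Neither factor involves $C$, which proves (ii). Every $\delta\geq0$ occurs: a unimodular $\M$ contains a hyperbolic plane, hence a class $C$ of square $2\delta-2$, and $C$ or $-C$ is fiberwise effective by Riemann-Roch.

Put $Q_g=(\Delta/q)\sum_hN_{g,h}q^h$. This gives the factorization in (iii), and $Q_0=1$ by proposition \ref{prop:yz}. If $\M$ is unimodular, so is $\T$. Theorem \ref{theo:mod} with $n=20-\rho$ shows that $\Theta_X$ is modular of weight $11-\rho/2$.
\end{pf}

\begin{pf}{corollary \ref{cor}}
By (i) we may assume that $\pi$ is simple. The resolution $Y$ is small, so $\omega_{Y/B}$ is the pullback of $\omega_{X/\PP^1}=\pi^*\cO(2)$. By Serre duality $\deg K=-2d$, and so $\Theta_X(0)=-2$. The modular forms of weights $10$ and $6$ are the multiples of $E_4E_6$ and of $E_6$.
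\end{pf}

\begin{rem}\label{rem:fermat}\rm
The examples of [HM] and [Liu1] are the crepant resolutions of
\begin{align*}
x_0^{24}+x_1^{24}+x_2^{12}+x_3^3+x_4^2&=0\quad\text{in }\PP(1,1,2,8,12),\\
x_0^{84}+x_1^{84}+x_2^{7}+x_3^3+x_4^2&=0\quad\text{in }\PP(1,1,12,28,42),
\end{align*}
fibered by $(x_0:x_1)$. Their lattices are unimodular of ranks $2$ and $10$. Adding a small multiple of $x_0^{22}x_2+x_0^{16}x_3$, respectively of $x_0^{72}x_2+x_0^{56}x_3$, makes the critical points nondegenerate. So $\Theta_X$ is $-2E_4E_6$ for the first and $-2E_6$ for the second. (The corollary in [Liu1] lists the two in the opposite order.)

The Fermat fibrations themselves are isotrivial. Their own smooth models have a flat $P$, so all $\theta_k$ vanish there. This is why the singular fibers must be perturbed before the curves are counted.
\end{rem}

\end{document}
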